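\documentclass[oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\b}{\mathfrak{b}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Vol}{\,\mathrm{dVol}_{\g}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\cof}{cof}
\newcommand{\step}[1]{\bigskip\noindent\emph{#1}\par\nopagebreak\medskip}

\title{A short proof of asymptotic rigidity for non-Euclidean shells}
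\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alpern, Kupferman and Maor proved that immersions of an elastic shell whose stretching and bending energies tend to zero converge, along a subsequence, to a smooth isometric immersion with the prescribed second fundamental form. We give a short, self-contained proof, valid for every exponent $1\le p<\infty$ and for Euclidean or closed ambient manifolds of arbitrary curvature. It uses no rigidity theorem in codimension zero, no thickening of the shell and no Young measures. An integration by parts against the Gauss map gives one inequality, from which both the strong convergence and the smoothness of the limit follow.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A connected hypersurface of $\R^{d+1}$ is determined, up to a rigid motion, by its two fundamental forms. A metric $\g$ and a symmetric tensor $\b$ arise locally in this way exactly when they solve the Gauss--Codazzi--Mainardi equations. In non-Euclidean elasticity, a shell carries reference forms $\g$ and $\b$ that need not solve these equations, and each configuration is charged for its deviation from them. Alpern, Kupferman and Maor \cite{AKM22} showed that if this cost can be made arbitrarily small, then some smooth configuration costs nothing. The purpose of this paper is to give a simple proof of their theorem.

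Throughout, $(\M,\g)$ is a compact, connected, oriented Riemannian manifold of dimension $d$, whose boundary is Lipschitz or empty. We fix a symmetric $2$-tensor field $\b$ on $\M$, and define the reference shape operator $S$ by $(SX,Y)_\g=\b(X,Y)$. Both $\g$ and $\b$ are smooth up to the boundary. The ambient space $(\N,\h)$ is either the Euclidean space $\R^{d+1}$ or a compact, oriented Riemannian manifold of dimension $d+1$ without boundary.

\begin{definition}\label{def:imm}
For $1\le p<\infty$, the space of \textbf{$p$-Sobolev immersions} is
\[
\Imm_p(\M;\N)=\{f\in W^{1,p}(\M;\N) ~:~ \rank df=d \text{ a.e.},\ \nu_f\in W^{1,p}(\M;T\N)\},
\]
where $\nu_f$ is the unit normal along $f$ selected by the orientations. Convergence in $\Imm_p(\M;\N)$ means strong $W^{1,p}$ convergence of the maps and of their normals.
\end{definition}

The shape operator $S_f$ of such a map is defined by $\nabla\nu_f=-df\circ S_f$, and its energy is
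\[
\E_p(f)=\int_\M \Big(\dist^p\big(df,\mathrm{O}(\g,\h)\big)+|df\circ(S-S_f)|^p\Big)\Vol ,
\]
where $\mathrm{O}(\g,\h)$ is, at $x\in\M$, the set of linear isometries from $T_x\M$ into $T_{f(x)}\N$.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$, and let $f_n\in\Imm_p(\M;\N)$ satisfy $\E_p(f_n)\to0$. If $\N=\R^{d+1}$, translate each $f_n$ so that its average is zero. Then a subsequence of $f_n$ converges in $\Imm_p(\M;\N)$ to a map $f$ that is smooth up to the boundary and satisfies
\[
f^*\h=\g \qquad\text{and}\qquad S_f=S .
\]
That is, $f$ is an isometric immersion with second fundamental form $\b$. In particular, for $\N=\R^{d+1}$ the pair $(\g,\b)$ solves the Gauss--Codazzi--Mainardi equations.
\end{theorem}

This statement contains both main results of \cite{AKM22}: Theorem~1.2 there is the Euclidean case, and Theorem~1.4 is the case of a compact $\N$ of constant sectional curvature. It also contains \cite[Thm.~1.1]{AKM24}, where the same authors removed the assumption on the curvature.

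\paragraph{Sketch of proof}
We embed $\N$ in a Euclidean space and represent the tangent plane of an immersion $f$ by a unit $d$-vector $\tau_f$. The energy controls $d\tau_f$. Pairing $\tau_f$ with $d-1$ of the partial derivatives of $f$ produces a substitute for the cofactor matrix of $df$. It agrees with $df$, in orthonormal frames, when $df$ is an isometry, and its divergence involves only $df$ and $d\tau_f$. For Lipschitz truncations $u_n$ of $f_n$, these two facts give
\[
\Big|\int (du_n,d\vp)_\g\Vol\Big|\le C\|\vp\|_{L^1}+\e_n\|\vp\|_{W^{1,\infty}},\qquad \e_n\to0,
\]
for all test functions $\vp$ supported in a ball. Let $f$ be the $L^p$ limit of $f_n$. Taking for $\vp$ a cutoff of $u_n-f$ gives the strong convergence of the differentials. Keeping $\vp$ fixed shows that $\Delta_\g f$ is locally bounded, so that $f\in W^{2,2}_{\mathrm{loc}}$. The remaining assertions are read off the formulas of Weingarten and Gauss.

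\paragraph{Related work}
We know of three earlier proofs, and each relies on a rigidity theorem in codimension zero.
\begin{enumerate}
\item \textbf{Thickening.} In \cite{AKM22} the immersions are extended to a $(d+1)$-dimensional body, to which the Riemannian Reshetnyak theorem of Kupferman, Maor and Shachar \cite{KMS19} is applied. The convergence is then transferred back to the mid-surface.
\item \textbf{Young measures.} In \cite{AKM24} the energy is relaxed to director fields, and convergence is proved by truncation and Young measures. Smoothness is a separate theorem, derived from the compactness theory of thin bodies \cite{KS14}, and thus from the rigidity estimate of Friesecke, James and M\"uller \cite{FJM02}.
\item \textbf{Local quantitative rigidity.} Ba\c{s}tu\u{g} \cite{Bas26a} works with $1<p<\infty$. On small cubes he projects the immersion onto one of its tangent planes and applies the estimate of \cite{FJM02}; a compactness argument then assembles the local estimates. In \cite{Bas26b} he treats complete targets, which we do not consider.
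\end{enumerate}
The proof below needs Lipschitz truncation and interior $W^{2,2}$ regularity for a scalar linear elliptic equation, and otherwise only basic facts about Sobolev spaces. All exponents and both kinds of target are treated at once.

The ingredients have well-known sources. That the Piola identity $\operatorname{div}\cof du=0$ makes equidimensional isometries harmonic goes back to Reshetnyak \cite{Res67}; see \cite{LP11,KMS19} for Riemannian versions. Its combination with truncation, showing that almost isometric maps are almost harmonic, is the opening move of \cite{FJM02} and, on manifolds, of Conti, Dolzmann and M\"uller \cite{CDM24}. The choice of test function in Step~III is standard for elliptic equations with data bounded in $L^1$; compare \cite{BM92}. Controlling the tangent planes inside a Euclidean space containing $\N$ is also done in \cite{Bas26a}. Finally, the introduction of \cite{AKM24} points out that smoothness follows by bootstrapping once second derivatives exist, and asks whether elliptic regularity and a Piola identity in codimension one could give smoothness directly. Our contribution is to carry this out, and to observe that the same identity gives the compactness as well.

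\paragraph{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and states the two standard tools. Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:discussion} comments on the role of the hypotheses. For completeness, the truncation lemma is proved in Appendix~\ref{sec:app}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

\subsection{General notations}

Repeated indices are summed from $1$ to $d$, charts of $\M$ are positively oriented, and $C$ denotes constants that do not depend on $n$ or on test functions. A dot denotes the Euclidean inner product of $\R^D$, and also that of $\Lambda^d\R^D$,
\[
(v_1\wedge\dots\wedge v_d)\cdot(w_1\wedge\dots\wedge w_d)=\det(v_i\cdot w_j).
\]
In a chart we put $a^{ij}=\sqrt{\det\g}\,\g^{ij}$, so that for $\R^D$-valued maps
\[
(du,d\vp)_\g\Vol=a^{ij}\,\partial_ju\cdot\partial_i\vp\,dx .
\]

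\subsection{The space of Sobolev immersions}

By Nash's theorem we may regard $\N$ as a Riemannian submanifold of some $\R^D$; in the Euclidean case we take $D=d+1$. Then $f$ and $\nu_f$ are $\R^D$-valued, and we read Definition~\ref{def:imm} in $W^{1,p}(\M;\R^D)$.\footnote{For compact $\N$, \cite{AKM22} uses instead an embedding of $T\N$ that is isometric for the Sasaki metric. This gives the same space and the same convergence. Indeed, $(f,\nu_f)$ takes values in the unit sphere bundle, which is compact. The transition map between two smooth embeddings of a compact manifold extends to a smooth compactly supported map, and composition with such a map is continuous on $W^{1,p}$.}

For $y\in\N$, let $P(y)$ be the orthogonal projection onto $T_y\N$, and let $\Omega(y)\in\Lambda^{d+1}\R^D$ be the unit $(d+1)$-vector orienting $T_y\N$. In the Euclidean case $P$ and $\Omega$ are constant; otherwise we extend them to smooth compactly supported functions on $\R^D$. Set $A_y(v,w)=(dP_y(v))w$, so that $|A_y(v,w)|\le C|v||w|$.

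Let $f\in\Imm_p(\M;\N)$, and let $V\in W^{1,1}_{\mathrm{loc}}$ be bounded and tangent to $\N$ along $f$. Differentiating $V=P(f)V$ gives
\begin{equation}\label{eq:split}
\partial_iV=P(f)\,\partial_iV+A_f(\partial_if,V),
\end{equation}
in which $P(f)\,\partial_iV$ is the covariant derivative $\nabla_{\partial_i}V$. For $V=\nu_f$ this is the Weingarten formula
\begin{equation}\label{eq:weingarten}
d\nu_f=-df\circ S_f+A_f(df,\nu_f).
\end{equation}
The \emph{Gauss map} of $f$ in $\R^D$ is
\[
\tau_f=\frac{\partial_1f\wedge\dots\wedge\partial_df}{|\partial_1f\wedge\dots\wedge\partial_df|}\in\Lambda^d\R^D ,
\]
which does not depend on the chart. Up to a fixed sign, $\tau_f\wedge\nu_f$ equals $\Omega(f)$, and therefore $\tau_f$ is, up to a fixed sign, the contraction of $\Omega(f)$ with $\nu_f$. By the product rule,
\begin{equation}\label{eq:tau}
\tau_f\in W^{1,p}(\M;\Lambda^d\R^D)\qquad\text{and}\qquad |d\tau_f|\le C\,(|df|+|d\nu_f|).
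\end{equation}

\subsection{Two standard tools}

Let $B\subset\R^d$ be an open ball. The first tool is Lipschitz truncation; see \cite[\S6.6.3]{EG92}, \cite[Prop.~A.1]{FJM02}, or Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:trunc}
Let $f\in W^{1,1}(B;\R^D)$ satisfy $|df|\le L(1+e)$, where $L>0$ is a constant and $0\le e\in L^1(B)$. Then there is a $CL$-Lipschitz map $u:B\to\R^D$ with $|\{u\ne f\}|\le C\|e\|_{L^1(B)}$, where $C=C(d,D)$.
\end{lemma}

The second is interior elliptic regularity \cite[Thm.~8.8]{GT01}.

\begin{lemma}\label{lem:elliptic}
Let $(a^{ij})$ be smooth and positive definite on $\overline B$. If $v\in W^{1,2}(B)$ and the distribution $\partial_i(a^{ij}\partial_jv)$ belongs to $L^2(B)$, then $v\in W^{2,2}_{\mathrm{loc}}(B)$.
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The proof has five steps.
\begin{description}
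\item{\emph{Step~I}:} A Piola identity for maps into $\R^D$.
\item{\emph{Step~II}:} The main inequality.
\item{\emph{Step~III}:} Strong convergence of the immersions.
\item{\emph{Step~IV}:} Strong convergence of the normals.
\item{\emph{Step~V}:} Smoothness of the limit.
\end{description}

\step{Step~I: A Piola identity for maps into $\R^D$.}

For $\tau\in\Lambda^d\R^D$ and $F=(F_1,\dots,F_d)\in(\R^D)^d$, define vectors $\cof^i(\tau,F)\in\R^D$ by
\[
\cof^i(\tau,F)\cdot v=\tau\cdot(F_1\wedge\dots\wedge F_{i-1}\wedge v\wedge F_{i+1}\wedge\dots\wedge F_d),\qquad v\in\R^D .
\]

\begin{proposition}\label{prop:piola}
\textup{(a)} If the matrix $\gamma_{ij}=F_i\cdot F_j$ has an inverse $\gamma^{ij}$, and $\tau$ is the unit $d$-vector $F_1\wedge\dots\wedge F_d/\sqrt{\det\gamma}$, then
\[
\cof^i(\tau,F)=\sqrt{\det\gamma}\;\gamma^{ij}F_j .
\]
\textup{(b)} If $\tau\in W^{1,1}(B;\Lambda^d\R^D)$, the maps $u,\vp:B\to\R^D$ are Lipschitz, and $\vp$ has compact support, then
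\[
\int_B\cof^i(\tau,du)\cdot\partial_i\vp\,dx=-\int_B\cof^i(\partial_i\tau,du)\cdot\vp\,dx .
\]
\end{proposition}

\begin{proof}
(a) Both sides have inner product $\sqrt{\det\gamma}\,\delta^i_k$ with $F_k$, and inner product zero with any vector orthogonal to $F_1,\dots,F_d$.

(b) Suppose first that $\tau$ and $u$ are smooth, and expand $\partial_i\big(\cof^i(\tau,du)\cdot v\big)$ for a constant vector $v$. Besides $\cof^i(\partial_i\tau,du)\cdot v$, there is one term for each ordered pair $i\ne k$, with $v$ in position $i$ and $\partial_i\partial_ku$ in position $k$. The terms $(i,k)$ and $(k,i)$ differ by the exchange of two factors of the wedge product, so they cancel. Thus $\partial_i\cof^i(\tau,du)=\cof^i(\partial_i\tau,du)$, and we integrate by parts. In general, mollify $\tau$ and $u$. Near the support of $\vp$, the mollifications of $\tau$ converge in $W^{1,1}$ and those of $du$ converge boundedly a.e., so both integrals pass to the limit.
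\end{proof}

\step{Step~II: The main inequality.}

Write $\nu_n=\nu_{f_n}$, $\tau_n=\tau_{f_n}$ and
\[
e_n=\dist\big(df_n,\mathrm{O}(\g,\h)\big)+|df_n\circ(S-S_{f_n})| .
\]
Since $e_n\to0$ in $L^p$, we may pass to a subsequence with $\sum_n\|e_n\|_{L^p}<\infty$. Then the $e_n$ are dominated by one function in $L^p$ and tend to zero a.e. In particular, $f_n^*\h\to\g$ a.e. We have $|df_n|\le\sqrt d+e_n$ and $|df_n\circ S_{f_n}|\le C|df_n|+e_n$, so \eqref{eq:weingarten} and \eqref{eq:tau} give
\begin{equation}\label{eq:bound}
|df_n|+|d\nu_n|+|d\tau_n|\le C(1+e_n).
\end{equation}
Hence $f_n$ is bounded in $W^{1,p}$, by the compactness of $\N$ or by the Poincar\'e inequality. By Rellich's theorem, a further subsequence converges in $L^p$ and a.e.\ to a map $f:\M\to\N$.

Fix a coordinate ball $B$ whose closure lies in a chart of the interior of $\M$. Lemma~\ref{lem:trunc} provides maps $u_n:B\to\R^D$ with a common Lipschitz constant and with $\sum_n|\{u_n\ne f_n\}|<\infty$. As for any two Sobolev maps, $du_n=df_n$ a.e.\ on $\{u_n=f_n\}$. By the Borel--Cantelli lemma, for a.e.\ $x\in B$,
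\begin{equation}\label{eq:agree}
u_n(x)=f_n(x)\quad\text{and}\quad du_n(x)=df_n(x)\qquad\text{for all large } n .
\end{equation}

\begin{proposition}\label{prop:main}
There are numbers $\e_n\to0$ such that every compactly supported Lipschitz map $\vp:B\to\R^D$ satisfies
\begin{equation}\label{eq:main}
\Big|\int_B(du_n,d\vp)_\g\Vol\Big|\le C\|\vp\|_{L^1}+\e_n\|\vp\|_{W^{1,\infty}} .
\end{equation}
\end{proposition}

\begin{proof}
The functions
\[
r_n^i=a^{ij}\partial_ju_n-\cof^i(\tau_n,du_n)
\]
are uniformly bounded. By \eqref{eq:agree} and Proposition~\ref{prop:piola}(a), at almost every point we have, for large $n$,
\[
r_n^i=\big(\sqrt{\det\g}\,\g^{ij}-\sqrt{\det\gamma_n}\,\gamma_n^{ij}\big)\,\partial_ju_n,\qquad \gamma_n=f_n^*\h .
\]
Since $\gamma_n\to\g$ a.e., it follows that $r_n\to0$ a.e., and hence in $L^1(B)$. By Proposition~\ref{prop:piola}(b) and the uniform bound on $du_n$,
\begin{equation}\label{eq:raw}
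\Big|\int_Ba^{ij}\,\partial_ju_n\cdot\partial_i\vp\,dx\Big|\le C\int_B\big(|d\tau_n||\vp|+|r_n||d\vp|\big)\,dx .
\end{equation}
Inserting \eqref{eq:bound}, we obtain \eqref{eq:main} with $\e_n=C(\|e_n\|_{L^1}+\|r_n\|_{L^1})$.
\end{proof}

\step{Step~III: Strong convergence of the immersions.}

The maps $u_n$ are uniformly Lipschitz and, by \eqref{eq:agree}, converge to $f$ a.e.\ in $B$. Thus $f$ is Lipschitz on $B$, after a change on a null set, and $w_n=u_n-f$ tends to zero uniformly. Since $dw_n$ is uniformly bounded, it tends to zero weakly in $L^2(B)$. For $0\le\chi\in C_c^\infty(B)$, with all integrals taken with respect to $\mathrm{dVol}_\g$,
\[
\int_B\chi\,|dw_n|_\g^2=\int_B\big(du_n,d(\chi w_n)\big)_\g-\int_B(du_n,d\chi\otimes w_n)_\g-\int_B\chi\,(df,dw_n)_\g .
\]
The first term on the right tends to zero by \eqref{eq:main} with $\vp=\chi w_n$, the second by the uniform convergence of $w_n$, and the third by the weak convergence of $dw_n$. Therefore $du_n\to df$ in measure on $B$, and by \eqref{eq:agree} the same holds for $df_n$.

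Countably many such balls cover $\M$ up to a null set, so $df_n\to df$ in measure on $\M$, and a.e.\ after passing to a subsequence. By \eqref{eq:bound} and dominated convergence, $f_n\to f$ in $W^{1,p}(\M;\R^D)$. Moreover, $f^*\h=\lim_n f_n^*\h=\g$ a.e.

\step{Step~IV: Strong convergence of the normals.}

The oriented unit normal depends continuously on the base point and on the differential, as long as the latter is injective. Since $df$ is injective a.e., Step~III gives $\nu_n\to\nu_f$ a.e. By \eqref{eq:weingarten},
\[
d\nu_n=-df_n\circ S+df_n\circ(S-S_{f_n})+A_{f_n}(df_n,\nu_n)\;\longrightarrow\;-df\circ S+A_f(df,\nu_f)\qquad\text{a.e.}
\]
By $|\nu_n|=1$, \eqref{eq:bound} and dominated convergence, both limits hold in $L^p$. Hence $\nu_f\in W^{1,p}$, $\nu_n\to\nu_f$ in $W^{1,p}$, and
\begin{equation}\label{eq:limitW}
d\nu_f=-df\circ S+A_f(df,\nu_f).
\end{equation}
Thus $f_n\to f$ in $\Imm_p(\M;\N)$, and comparison with \eqref{eq:weingarten} shows that $S_f=S$.

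\step{Step~V: Smoothness of the limit.}

Letting $n\to\infty$ in \eqref{eq:main} with $\vp$ fixed, we get
\[
\Big|\int_Ba^{ij}\,\partial_jf\cdot\partial_i\vp\,dx\Big|\le C\|\vp\|_{L^1},
\]
that is, $\partial_i(a^{ij}\partial_jf)\in L^\infty(B)$. By Lemma~\ref{lem:elliptic}, applied to each component, $f\in W^{2,2}_{\mathrm{loc}}$ in the interior of $\M$. In any chart we may therefore differentiate the identities $\partial_if\cdot\partial_jf=\g_{ij}$ and $\partial_jf\cdot\nu_f=0$. As in the smooth case, the symmetry of second derivatives and $S_f=S$ give, a.e.,
\[
\partial_i\partial_jf\cdot\partial_kf=\tfrac12(\partial_i\g_{jk}+\partial_j\g_{ik}-\partial_k\g_{ij}),
\qquad
\partial_i\partial_jf\cdot\nu_f=-\partial_jf\cdot\partial_i\nu_f=\b_{ij}.
\]
These relations determine $P(f)\,\partial_i\partial_jf$, because $\partial_1f,\dots,\partial_df,\nu_f$ span $T_f\N$. With $V=\partial_jf$ in \eqref{eq:split} we obtain the Gauss formula
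\begin{equation}\label{eq:gauss}
\partial_i\partial_jf=\Gamma_{ij}^k\,\partial_kf+\b_{ij}\,\nu_f+A_f(\partial_if,\partial_jf),
\end{equation}
where $\Gamma^k_{ij}$ are the Christoffel symbols of $\g$.

By \eqref{eq:limitW} and \eqref{eq:gauss}, the map $U=(f,\partial_1f,\dots,\partial_df,\nu_f)$ solves, in the interior of $\M$, a system
\[
\partial_iU=\Phi_i(x,U)
\]
with $\Phi_i$ smooth. This holds also in a chart around a boundary point, where $\Phi_i$ is smooth up to the boundary. Moreover, $U$ is bounded, since $|df|_\g=\sqrt d$, $|\nu_f|=1$, and $\M$ is compact with Lipschitz boundary. By the chain rule, $U\in W^{k,\infty}$ implies $U\in W^{k+1,\infty}$ for every $k\ge0$. So the derivatives of $f$ of every order are bounded, and since the boundary is Lipschitz, $f$ is smooth up to the boundary. This proves Theorem~\ref{thm:main}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}\label{sec:discussion}

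\paragraph{The ambient space}
In Steps~II and III, the geometry of $\N$ enters only through the constant in \eqref{eq:bound} and the boundedness of $f_n$. This is why no assumption on the curvature is needed. The truncations $u_n$ need not take values in $\N$ or be immersions, because in Proposition~\ref{prop:piola}(b) the field $\tau$ is unrelated to $u$. The Gauss maps need no truncation at all, because $\cof^i(\tau,F)$ is linear in $\tau$.

\paragraph{The bending energy}
The vanishing of the bending energy is needed in Steps~IV and V, but the compactness of the immersions requires much less, and holds in any codimension. Suppose that $f_n\in W^{1,p}(\M;\R^D)$ have rank $d$ a.e.\ and average zero, that their stretching energies tend to zero, and that $\tau_{f_n}$ is merely bounded in $W^{1,1}$. Let $e_n$ be the stretching term alone. The derivation of \eqref{eq:raw} is unchanged, and it gives \eqref{eq:main} with $\|\vp\|_{L^\infty}$ in place of $\|\vp\|_{L^1}$. This suffices for Step~III, where $\vp=\chi w_n$ tends to zero uniformly. Hence a subsequence of $f_n$ converges strongly in $W^{1,p}$ to a map whose differential is an isometry a.e.

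\paragraph{Quantitative estimates}
The proof gives no rate of convergence. For $1<p<\infty$ and compatible reference forms, estimates of the distance to an exact immersion in terms of $\E_p$ are proved in \cite[App.~A]{AKM24} for Euclidean targets and in \cite{LN26} for spheres. These rest on \cite{FJM02}, and the present argument does not replace them.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Proof of Lemma~\ref{lem:trunc}}\label{sec:app}

We follow the usual argument \cite[\S6.6.3]{EG92}. Write $B_{x,r}=B\cap B_r(x)$, and let $G$ be the set of Lebesgue points $x\in B$ of $f$ such that $\int_{B_{x,r}}e\le r^d$ for all $r>0$. By the Hardy--Littlewood weak-type inequality, $|B\setminus G|\le C\|e\|_{L^1(B)}$.

For $x\in G$ and $r\le2\operatorname{diam}B$, the set $B_{x,r}$ is convex and its volume is comparable to $r^d$. If $f_{x,r}$ denotes the average of $f$ over it, the Poincar\'e inequality gives
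\[
\int_{B_{x,r}}|f-f_{x,r}|\le Cr\int_{B_{x,r}}|df|\le CL\,r^{d+1}.
\]
Hence $|f_{x,r/2}-f_{x,r}|\le CLr$, and summing over dyadic radii, $|f(x)-f_{x,r}|\le CLr$. For $x,y\in G$ and $r=|x-y|$, the inclusion $B_{y,r}\subset B_{x,2r}$ gives in the same way $|f_{y,r}-f_{x,2r}|\le CLr$. Therefore $|f(x)-f(y)|\le CL|x-y|$ on $G$. Take for $u$ a componentwise Lipschitz extension of $f|_G$, or $u=0$ if $G$ is empty. \qed

\end{document}
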